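\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,tikz,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Problem}[Definition]{Problem}
\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\W}{\mathscr{W}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
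\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title{Wall configurations and noetherian domains of Gelfand--Kirillov dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Krull dimension of a noetherian algebra is not bounded by any function of its Gelfand--Kirillov dimension, and that Gelfand--Kirillov dimension need not be finitely partitive for noetherian algebras of finite Gelfand--Kirillov dimension.

The examples come from configurations of walls on a directed graph, and have a parallel in Hartwig's description of noncommutative Kleinian fiber products by wall-crossing numbers. We first attach to every configuration a simple domain of Gelfand--Kirillov dimension one, and express its chain conditions in terms of the paths that cross the fewest walls. Secondly, for every countable ordinal $\beta\ge1$ we give a configuration whose domain is left and right noetherian of Krull dimension $\beta+1$.

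These domains exist over the rationals and over every finite field. Over an arbitrary field we obtain examples of Gelfand--Kirillov dimension at most two, which is optimal for domains over algebraically closed fields. The algebras are not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}
We begin by recalling two questions about the dimensions of noetherian algebras, and by defining wall configurations $\W$ and their algebras $A(\W)$. Section \ref{sec:main} contains the statements of our three theorems. Section \ref{sec:skew} establishes an approximation property for a skew field of rational functions, and each of the next three sections proves one of the theorems. Section \ref{sec:conclusion} lists what remains open.

\subsection*{Notation and terminology}
We write $\N=\{0,1,2,\ldots\}$. Algebras are associative and unital, and are not assumed to be finitely generated. Modules are left modules, and a noetherian ring is one that is both left and right noetherian. A module over a domain is \emph{torsion} if each of its elements has nonzero annihilator. Unadorned tensor products are over the ground field $\K$.

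\subsection{Krull dimension and growth}
The Gelfand--Kirillov dimension of a nonzero module $M$ over a $\K$-algebra $A$ is
\[
\GK M=\sup_{S,T}\ \limsup_{n\to\infty}\ \log_n\dim_\K S^nT,
\]
where $S\ni1$ and $T\neq0$ run over the finite-dimensional subspaces of $A$ and $M$ respectively. One puts $\GK 0=-1$. We write $\Kdim M$ for the Krull dimension of Gabriel and Rentschler, an ordinal that measures how far $M$ is from being artinian. General references are \cite{GW,KL,MR}.

The two dimensions are compared through the following property. Gelfand--Kirillov dimension is \emph{finitely partitive} for $A$ if, for each finitely generated module $M$, there is a bound on the length of the chains
\[
M=M_0\supsetneq M_1\supsetneq\cdots\supsetneq M_n\qquad\text{with }\GK(M_j/M_{j+1})=\GK M\text{ for all }j.
\]
If $A$ is noetherian and Gelfand--Kirillov dimension is integer-valued and finitely partitive for $A$, then $\Kdim M\le\GK M$ for every finitely generated module $M$; see \cite[\S8.3]{MR}. This applies to Weyl algebras and to enveloping algebras of finite-dimensional Lie algebras, where the bound is a multiplicity \cite[Ch.~7]{KL}. Two questions arise for a noetherian algebra $A$ of finite Gelfand--Kirillov dimension.
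\begin{enumerate}[(Q1)]
\item Is Gelfand--Kirillov dimension finitely partitive for $A$?
\item Is $\Kdim A\le\GK A$?
\end{enumerate}
Rogalski \cite[\S2]{Rog}, whose algebras are not assumed to be finitely generated, records that no counterexample to (Q1) is known. He also notes that it is unclear whether every noetherian module has a composition series with \emph{GK-critical} factors. These are nonzero modules all of whose proper quotients have smaller Gelfand--Kirillov dimension.

We know of no earlier counterexample to (Q2) either. The classical noetherian rings of infinite Krull dimension have infinite Gelfand--Kirillov dimension. The commutative domains in \cite{GR} have infinite transcendence degree. Jategaonkar's principal ideal domains \cite{Jat69} satisfy the Ore condition on one side only, and hence contain free subalgebras.

We answer both questions in the negative, and we exhibit a noetherian module with no GK-critical submodule. The questions remain open for finitely generated algebras.

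\subsection{Wall configurations}
We borrow the picture of walls and crossing numbers from Hartwig's analysis \cite{Har} of noncommutative Kleinian fiber products. A monomial in such an algebra is a path in a square lattice on which certain edges have been marked as walls. The generalized exchange relation of \cite[\S5.3]{Har} compares two monomials of the same degree. The order of vanishing of their ratio at a weight is the difference between the numbers of walls that the two paths cross. Consequently the module induced from a weight has a basis of paths that cross as few walls as possible. The simple weight modules are described by the connected components of the complement of the walls \cite[Thm.~B]{Har}.

Thus the structure of the algebra near a weight is recorded in a table of minimal crossing numbers. Here we prescribe such a table and then construct a domain that realizes it.

\begin{Definition}
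A \emph{wall configuration} $\W$ is a strongly connected directed graph with a countable vertex set $I$ and a base vertex $o\in I$, in which each arrow is labelled by an element of $\N$, its \emph{number of walls}. The \emph{crossing number} $d(i,j)$ is the least total number of walls on a path from $i$ to $j$. Reversing all arrows gives the \emph{opposite configuration} $\W^\op$.
\end{Definition}

Crossing numbers satisfy
\begin{equation}\label{eq:triangle}
d(i,i)=0,\qquad d(i,k)\le d(i,j)+d(j,k).
\end{equation}

\begin{Definition}
Write $j\trianglelefteq k$ if $d(o,j)+d(j,k)=d(o,k)$, that is, if some path from $o$ to $k$ with the least possible number of walls passes through $j$. A \emph{region} is a subset $U\subseteq I$ such that $j\in U$ and $j\trianglelefteq k$ imply $k\in U$. The regions form a lattice $\Reg(\W)$ under inclusion.
\end{Definition}

\begin{Example}[One-way walls on a line]\label{ex:line}
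Let $I=\Z$ and $o=0$. Place no wall on the arrow $j\to j+1$ and one wall on the arrow $j\to j-1$, as in Figure \ref{fig:line}. Then $d(j,k)=\max(0,j-k)$. The regions other than $\Z$ are the sets $\{j\le-a\}\cup\{j\ge b\}$ with $a,b\in\{1,2,\ldots,\infty\}$. They satisfy the ascending chain condition but not the descending one.
\end{Example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.5]
\foreach \x in {-3,...,3}{
  \node[circle,fill,inner sep=1.4pt] at (\x,0) {};
  \node[font=\scriptsize] at (\x,-0.6) {$\x$};}
\foreach \x in {-3,...,2}{
  \draw[->] (\x+0.1,0.12)--(\x+0.9,0.12);
  \draw[<-] (\x+0.1,-0.12)--(\x+0.9,-0.12);
  \draw[very thick,red] (\x+0.5,-0.32)--(\x+0.5,0);}
\node at (-3.5,0) {$\cdots$};
\node at (3.5,0) {$\cdots$};
\end{tikzpicture}
\caption{The configuration of Example \ref{ex:line}. Each step to the left crosses one wall.}
\label{fig:line}
\end{figure}

\subsection{The algebras $A(\W)$}\label{sec:algebras}
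Let $\ell$ be a prime different from the characteristic of $\K$. Until Section \ref{sec:C}, except in the statement of Theorem \ref{thm:C}, we assume that $\K$ has a Galois extension $K$ with group $\Z_\ell$. Finite fields, $\mathbb{Q}$ and $\mathbb{C}(s)$ have this property.

Let $\si$ be a topological generator of the Galois group, and let $K_n\subset K$ be the subfield of degree $\ell^n$ over $\K$. Put
\[
E_0=\K,\qquad E_r=\ker\big(\Tr\colon K_r\to K_{r-1}\big)\quad(r\ge1).
\]
This trace is multiplication by $\ell$ on $K_{r-1}$. Hence $K_n=E_0\oplus\cdots\oplus E_n$, and each $E_r$ is nonzero. Put
\[
\CO=\K[[\ep]],\qquad V_r=E_r\otimes\K((\ep)),\qquad V=K\otimes\K((\ep))=\bigoplus_{r\in\N}V_r.
\]
Let $p_r$ be the projection of $V$ onto $V_r$, and put $e_n=p_0+\cdots+p_n$. A $\K((\ep))$-linear endomorphism $X$ of $V$ has \emph{blocks}
\[
X_{sr}=p_sXp_r\in\Hom_\K(E_r,E_s)\otimes\K((\ep)).
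\]
We write $\ord X_{sr}\in\Z\cup\{\infty\}$ for the $\ep$-adic valuation of a block. Let $\CM$ be the ring of those $X$ that have finitely many nonzero blocks in each row and each column.

Let $D$ be the skew field of fractions of the skew polynomial ring $K[t;\si]$, in which $ta=\si(a)t$. Let $K$ act on $V$ by multiplication, and let $t$ act as $\si\otimes(1+\ep)$. By Lemma \ref{lem:blocks} below, this extends to an embedding $D\subseteq\CM$.

\begin{Definition}\label{def:A}
Let $\W$ be a wall configuration. Fix a map $c\colon\N\to I$ such that $c(0)=o$ and every vertex has infinitely many preimages. Define
\begin{equation}\label{eq:A}
\La(\W)=\big\{X\in\CM\ \big|\ \ord X_{sr}\ge d\big(c(r),c(s)\big)\text{ for all }r,s\in\N\big\},\qquad A(\W)=D\cap\La(\W).
\end{equation}
\end{Definition}

By \eqref{eq:triangle}, $\La(\W)$ is an $\CO$-algebra, so $A(\W)$ is a $\K$-subalgebra of $D$. It contains $t$, which is block diagonal with blocks of valuation zero. We use the same map $c$ for $\W$ and $\W^\op$.

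The construction draws on classical material. The ring $\La(\W)$ is an infinite version of a tiled order \cite{Jat74}. Skew polynomial rings over algebraic extensions of finite fields were used by Cozzens \cite{Coz} to construct simple noetherian domains. Cutting out a subring by local conditions is in the spirit of Robson's idealizers \cite{Rob}, and Lemma \ref{lem:approx} is an elementary case of strong approximation.

\section{Main results}\label{sec:main}

\subsection{The structure of $A(\W)$}
For a lattice $\mathcal{L}$, let $\dev\mathcal{L}$ denote its deviation \cite[\S6.1]{MR}. The Krull dimension of a module is by definition the deviation of its lattice of submodules. The first theorem says that the growth of $A(\W)$ does not depend on $\W$, while its chain conditions do.

\begin{MainTheorem}\label{thm:A}
Let $\W$ be a wall configuration, and put $A=A(\W)$ and $M=A/A(t-1)$.
\begin{enumerate}[{\rm (i)}]
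\item $A$ is a simple domain with $\GK A=1$. A nonzero $A$-module has Gelfand--Kirillov dimension $0$ if it is torsion, and $1$ otherwise.
\item The lattice of submodules of $M$ is isomorphic to $\Reg(\W)$.
\item $A$ is left noetherian if and only if $\Reg(\W)$ satisfies the ascending chain condition. In that case its left Krull dimension is $\dev\Reg(\W)+1$.
\item $A(\W)^\op\simeq A(\W^\op)$.
\end{enumerate}
\end{MainTheorem}

\begin{Example}
If $I$ is finite, then $\Reg(\W)$ and $\Reg(\W^\op)$ are finite, so $A(\W)$ is noetherian of Krull dimension $1$. The configuration of Example \ref{ex:line} gives a simple noetherian domain with $\GK A=1$ and $\Kdim A=2$.
\end{Example}

\subsection{Arbitrarily large Krull dimension}
Let $\beta\ge1$ be a countable ordinal. Choose a well-ordering $\prec$ of the positive integers whose order type is the ordinal power $\om^\beta$. Extend it to the total order on $\Z$ in which $0$ precedes the positive integers and which is reversed by $j\mapsto-j$.

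\begin{Definition}\label{def:Wbeta}
The configuration $\W_\beta$ has vertex set $\Z$, base vertex $0$, and the following arrows.
\begin{enumerate}[{\rm (a)}]
\item For each $j$ there is an arrow $j\to j-1$ with one wall.
\item For each $j<k$ there is an arrow $j\to k$. It has no wall if $j\prec k$, and one wall otherwise.
\end{enumerate}
\end{Definition}

Comparing an enumeration with a well-ordering in this way is a device that goes back to Sierpi\'nski.

\begin{MainTheorem}\label{thm:B}
Let $\beta\ge1$ be a countable ordinal, and put $A=A(\W_\beta)$ and $M=A/A(t-1)$.
\begin{enumerate}[{\rm (i)}]
\item $A$ is a simple noetherian domain with $\GK A=1$. Its left and right Krull dimensions are both $\beta+1$.
\item $\GK M=0$ and $\Kdim M=\beta$, and $M$ has no GK-critical submodule.
\item Gelfand--Kirillov dimension of $A$-modules is integer-valued and exact, but it is not finitely partitive.
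\end{enumerate}
\end{MainTheorem}

Here \emph{exact} means that the dimension of a module is the larger of the dimensions of a submodule and of the corresponding quotient. Part (iii) shows that finite partitivity does not follow from the other two hypotheses with which it appears in \cite{Rog}.

\begin{Example}
For $\beta=2$, write each positive integer as $2^a(2b+1)$, and order the pairs $(a,b)$ lexicographically. For each $a$, the positive multiples of $2^a$ form a region. These regions give an infinite descending chain of submodules of $M$, all of whose factors have infinite length. The algebra has Krull dimension $3$.
\end{Example}

\subsection{Arbitrary ground fields}
Our last theorem removes the hypothesis on $\K$, at the cost of at most one in the Gelfand--Kirillov dimension.

\begin{MainTheorem}\label{thm:C}
Let $\K$ be any field, and let $\beta\ge1$ be a countable ordinal.
\begin{enumerate}[{\rm (a)}]
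\item There is a simple noetherian domain $A$ over $\K$ with $\GK A\le2$ whose left and right Krull dimensions are $\beta+1$. Gelfand--Kirillov dimension is not finitely partitive for $A$.
\item If $\K$ is algebraically closed, then every noetherian domain over $\K$ of Gelfand--Kirillov dimension less than $2$ is commutative of Krull dimension at most $1$. Hence the bound in {\rm (a)} cannot be lowered.
\end{enumerate}
\end{MainTheorem}

\section{The skew field $D$ and its action on $V$}\label{sec:skew}
No wall configuration is involved in this section. Put
\[
R_n=K_n[t;\si],\qquad z_n=t^{\ell^n},\qquad V_{\le n}=e_nV=K_n\otimes\K((\ep)).
\]
The element $z_n$ is central in $R_n$, and $R_n$ is free of rank $\ell^{2n}$ over $\K[z_n]$. Therefore $D_n=R_n\otimes_{\K[z_n]}\K(z_n)$ is a domain of finite dimension over a central subfield. So it is the skew field of fractions of $R_n$, and
\begin{equation}\label{eq:union}
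D_0\subseteq D_1\subseteq D_2\subseteq\cdots,\qquad D=\bigcup_{n}D_n.
\end{equation}

\subsection{Block structure}
For $r\ge1$, the trace $K_r\to K_{r-1}$ equals $1+\tau+\cdots+\tau^{\ell-1}$, where $\tau=\si^{\ell^{r-1}}$. So $E_r$ is stable under $\si$ and under multiplication by $K_{r-1}$. Moreover, every eigenvalue of $\si$ on $E_r$, in an algebraic closure $\bar\K$, is a root of unity of order exactly $\ell^r$. This last statement also holds for $r=0$.

\begin{Lemma}\label{lem:blocks}
The action of $K[t;\si]$ on $V$ extends uniquely to $D$. If $b\in D_n$, then $b$ commutes with $e_n$ and with $p_r$ for every $r>n$, and $\ord b_{rr}\ge0$ for all but finitely many $r$. In particular $D$ embeds in $\CM$.
\end{Lemma}
\begin{proof}
The ring $R_n$ preserves each summand of the decomposition
\begin{equation}\label{eq:decomposition}
V=V_{\le n}\oplus\bigoplus_{r>n}V_r.
\end{equation}
It also preserves the lattices $K_n\otimes\CO$ and $E_r\otimes\CO$ for $r>n$.

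Let $f$ be a nonzero polynomial over $\K$. For every $r\in\N$, the element $f(z_n)$ preserves $E_r\otimes\CO$. Its eigenvalues on $V_r$ have the form
\begin{equation}\label{eq:eigenvalues}
f\big(\zeta^{\ell^n}(1+\ep)^{\ell^n}\big),\qquad \zeta\in\bar\K\text{ of order }\ell^r.
\end{equation}
They are nonzero, because $(1+\ep)^{\ell^n}$ is transcendental over $\bar\K$. Hence $f(z_n)$ is invertible on $V$. The action therefore extends uniquely to $D_n$, and it preserves \eqref{eq:decomposition}. By uniqueness, the extensions for different $n$ are compatible.

For $r>n$, the root of unity $\zeta^{\ell^n}$ has order $\ell^{r-n}$. So it is not a zero of $f$ once $r$ is large. The eigenvalues \eqref{eq:eigenvalues} are then nonzero modulo $\ep$, which means that $f(z_n)$ is an automorphism of $E_r\otimes\CO$. Every element of $D_n$ has the form $f(z_n)^{-1}a$ with $a\in R_n$, so the claim about $\ord b_{rr}$ follows. The homomorphism $D\to\CM$ is injective because $D$ is a skew field.
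\end{proof}

Thus each element of $D$ mixes only finitely many blocks. The next lemma shows that on those blocks it can be prescribed to any precision.

\subsection{Approximation}

\begin{Lemma}\label{lem:approx}
Let $n,m\in\N$, and let $X$ be a $\K((\ep))$-linear endomorphism of $V_{\le n}$. Then there is $a\in D_n$ such that
\[
\ord(a_{sr}-X_{sr})\ge m\quad\text{for }r,s\le n,\qquad\qquad \ord a_{rr}\ge0\quad\text{for all }r>n.
\]
\end{Lemma}
\begin{proof}
Put $w=z_n-1$. It acts on $V_{\le n}$ as the scalar $\varpi=(1+\ep)^{\ell^n}-1$, which has valuation $1$ because $\ell\neq0$ in $\K$. For every $r>n$ it acts as an automorphism of $E_r\otimes\CO$, by \eqref{eq:eigenvalues} with $f(z)=z-1$.

Let $\CE=\End_\CO(K_n\otimes\CO)$, and let $\bar R$ be the image of $R_n$ in $\CE$. By the linear independence of automorphisms, $K_n$ and $\si$ generate the algebra $\End_\K(K_n)=\CE/\ep\CE$. Hence $\CE=\bar R+\varpi\CE$. Since $\varpi\bar R\subseteq\bar R$, induction gives $\CE=\bar R+\varpi^j\CE$ for all $j\in\N$.

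Choose $h\in\N$ with $\varpi^hX\in\CE$. Then choose $a'\in R_n$ whose image is congruent to $\varpi^hX$ modulo $\varpi^{m+h}\CE$. The element $a=w^{-h}a'$ has the required properties.
\end{proof}

\subsection{An involution}

\begin{Lemma}\label{lem:involution}
There is a $\K$-linear anti-automorphism $X\mapsto X^\ast$ of $\CM$, of order two, such that $D^\ast=D$ and $\ord(X^\ast)_{rs}=\ord X_{sr}$ for all $r,s$.
\end{Lemma}
\begin{proof}
For $a,b\in K_n$ put $\langle a,b\rangle=\ell^{-n}\Tr_{K_n/\K}(ab)$. This does not depend on $n$, and it defines a symmetric bilinear form on $K$ that is non-degenerate on each $K_n$. Since $E_r$ is orthogonal to $K_{r-1}$, the $E_r$ are pairwise orthogonal and non-degenerate.

Let $\iota$ be the continuous $\K$-automorphism of $\K((\ep))$ with $\iota(1+\ep)=(1+\ep)^{-1}$. It has order two and preserves valuations. Define $(X^\ast)_{rs}$ by transposing $X_{sr}$ with respect to the form and applying $\iota$ to its coefficients. This gives an anti-automorphism of $\CM$ of order two with the stated effect on valuations. Multiplication by an element of $K$ is self-adjoint, and the adjoint of $\si$ is $\si^{-1}$. So $a^\ast=a$ for $a\in K$, and $t^\ast=t^{-1}$. Since $K$ and $t$ generate $D$ as a skew field, $D^\ast=D$.
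\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
Fix $\W$ and write $A=A(\W)$ and $\La=\La(\W)$. Note that $\La$ contains all the $p_r$.

We use the following standard facts about Krull dimension \cite[Ch.~15]{GW}. Every noetherian module has a Krull dimension. It is the larger of the Krull dimensions of a submodule and of the corresponding quotient. For an ordinal $\alpha$, one has $\Kdim N\le\alpha$ if and only if, in every descending chain of submodules of $N$, all but finitely many factors have Krull dimension less than $\alpha$. Here $\Kdim0=-1$. In particular, for a noetherian module $N$:
\begin{enumerate}[(K1)]
\item If every proper quotient of $N$ has Krull dimension less than $\alpha$, then $\Kdim N\le\alpha$.
\item If $N$ has an infinite descending chain whose factors all have Krull dimension $\alpha$, then $\Kdim N>\alpha$.
\end{enumerate}

\subsection{Lattices and regions}
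For $i\in I$ put
\[
L_i=\bigoplus_{s\in\N}\ep^{d(i,c(s))}E_s\otimes\CO\ \subseteq\ V.
\]
By \eqref{eq:triangle} this is a $\La$-submodule of $V$. Evaluating on a basis of $E_r$ gives an isomorphism of $\La$-modules
\begin{equation}\label{eq:columns}
\La p_r\simeq L_{c(r)}^{\oplus\dim E_r}.
\end{equation}
The module $L_o/\ep L_o$ plays the role of the module induced from a weight in \cite{Har}.

\begin{Lemma}\label{lem:regions}
The lattice of $\La$-submodules of $L_o/\ep L_o$ is isomorphic to $\Reg(\W)$.
\end{Lemma}
\begin{proof}
Write $L_o/\ep L_o=\bigoplus_s\bar E_s$, where $\bar E_s\simeq E_s$ is the image of $p_s$. The ring $\La$ contains $p_s$ and $\End_\K(E_s)$. So every submodule is the sum of some of the $\bar E_s$.

By \eqref{eq:A},
\[
p_s\La p_r=\ep^{d(c(r),c(s))}\Hom_\K(E_r,E_s)\otimes\CO.
\]
It maps $\bar E_r$ onto $\bar E_s$ if $d(o,c(r))+d(c(r),c(s))=d(o,c(s))$. Otherwise the left-hand side of this equation is the larger one, and $\bar E_r$ is mapped to zero. Hence $\bigoplus_{s\in\Sigma}\bar E_s$ is a submodule if and only if $r\in\Sigma$ and $c(r)\trianglelefteq c(s)$ imply $s\in\Sigma$. Since $\trianglelefteq$ is reflexive and $c$ is surjective, these sets $\Sigma$ are exactly the preimages of the regions.
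\end{proof}

\begin{Lemma}\label{lem:commensurable}
Suppose that $L_o/\ep L_o$ is a noetherian $\La$-module of Krull dimension $\beta$. Then $\La e_n/\ep^h\La e_n$ is a noetherian $\La$-module of Krull dimension at most $\beta$, for all $n,h\in\N$.
\end{Lemma}
\begin{proof}
Let $i\in I$, and put $u=d(o,i)$ and $v=d(i,o)$. By \eqref{eq:triangle}, $\ep^uL_i\subseteq L_o$ and $\ep^vL_o\subseteq L_i$. Thus
\[
\ep^{u+v+1}L_o\subseteq\ep^{u+1}L_i\subseteq\ep^uL_i\subseteq L_o.
\]
So $L_i/\ep L_i$ is a subquotient of $L_o/\ep^{u+v+1}L_o$, which has a finite filtration with factors isomorphic to $L_o/\ep L_o$. Therefore each $L_i/\ep L_i$ is noetherian of Krull dimension at most $\beta$. By \eqref{eq:columns}, $\La e_n/\ep^h\La e_n$ has a finite filtration whose factors are modules of this form.
\end{proof}

\subsection{Cyclic torsion modules}
The following proposition transfers information from $\La$ to $A$, and is the main step of the proof. Let $b\in A$ be nonzero. Lemma \ref{lem:blocks}, applied to $b^{-1}$, shows that every sufficiently large $n$ satisfies
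\begin{equation}\label{eq:n}
b\in D_n\qquad\text{and}\qquad\ord(b^{-1})_{rr}\ge0\quad\text{for all }r>n.
\end{equation}
For such $n$, the element $b$ commutes with $e_n$, and $b^{-1}(1-e_n)\in\La$.

\begin{Proposition}\label{prp:transfer}
Let $b\in A$ be nonzero, let $n$ satisfy \eqref{eq:n}, and put $P=\La e_n$.
\begin{enumerate}[{\rm (a)}]
\item There is $h\in\N$ with $\ep^hP\subseteq Pb\subseteq P$.
\item The map $a\mapsto ae_n$ induces an isomorphism of $A$-modules $A/Ab\simeq P/Pb$.
\item The $A$-submodules of $P/Pb$ are exactly its $\La$-submodules.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) We have $Pb=\La be_n\subseteq P$. The element $b^{-1}e_n=e_nb^{-1}e_n$ has finitely many nonzero blocks, so $\ep^hb^{-1}e_n\in P$ for some $h$. Then $\ep^he_n=(\ep^hb^{-1}e_n)b$ lies in $Pb$.

Before proving (b) and (c), we show the following:
\begin{equation}\label{eq:density}
\text{for all $X\in\La$ and $Y\in P$ there is $a\in A$ with $aY-XY\in\ep^hP$.}
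\end{equation}
Both $Y$ and $XY$ have finitely many nonzero blocks. Choose $m\ge n$ with $Y=e_mY$ and $XY=e_mXY$, and put $X'=e_mXe_m$. Then $XY=X'Y$.

Apply Lemma \ref{lem:approx} to $X'$ on $V_{\le m}$, with precision $h+\max_{r,s\le m}d(c(r),c(s))$. We obtain $a\in D_m$ such that $ae_m-X'\in\ep^h\La$ and $\ord a_{rr}\ge0$ for $r>m$. By Lemma \ref{lem:blocks}, $a(1-e_m)$ is block diagonal, so it lies in $\La$. Also $ae_m\in\La$. Hence $a\in A$, and $aY-XY=(ae_m-X')Y\in\ep^hP$. This proves \eqref{eq:density}.

(b) The map is well defined because $abe_n=ae_nb$. It is surjective by (a) and \eqref{eq:density} with $Y=e_n$. For injectivity, suppose that $a\in A$ and $ae_n=Xb$ with $X\in P$. Then
\[
ab^{-1}=ae_nb^{-1}+ab^{-1}(1-e_n)=X+a\cdot b^{-1}(1-e_n)\in\La.
\]
So $ab^{-1}\in D\cap\La=A$, that is, $a\in Ab$.

(c) By (a) and \eqref{eq:density}, every $A$-submodule of $P/Pb$ is stable under $\La$. The converse holds because $A\subseteq\La$.
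\end{proof}

\begin{Corollary}\label{cor:M}
There is an isomorphism $A/A(t-1)\simeq L_o/\ep L_o$, under which $A$-submodules correspond to $\La$-submodules.
\end{Corollary}
\begin{proof}
The element $b=t-1=z_0-1$ acts on $V_0$ as $\ep$. By \eqref{eq:eigenvalues} it acts on $E_r\otimes\CO$ as an automorphism for every $r>0$. So \eqref{eq:n} holds with $n=0$, and $Pb=\ep P$. Finally $P=\La p_0\simeq L_o$ by \eqref{eq:columns}.
\end{proof}

\begin{Corollary}\label{cor:locally-finite}
Let $N$ be a torsion $A$-module, and let $S\subseteq A$ and $T\subseteq N$ be finite sets. Then $T$ lies in a finite-dimensional subspace of $N$ that is stable under $S$.
\end{Corollary}
\begin{proof}
The module $N$ is a sum of quotients of modules $A/Ab$ with $b\neq0$. So we may assume that $N=P/Pb$, as in Proposition \ref{prp:transfer}. Choose $m\ge n$ so large that $S\subseteq D_m$ and $T\subseteq e_mN$. The elements of $S$ commute with $e_m$, so they preserve $e_mN$. This space is a quotient of the finitely generated $\CO$-module $e_m\La e_n$, and it is killed by $\ep^h$. Hence it is finite-dimensional over $\K$.
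\end{proof}

\begin{Corollary}\label{cor:simple}
The ring $A$ is simple.
\end{Corollary}
\begin{proof}
Let $J$ be a two-sided ideal that contains an element $b\neq0$, and let $n$ satisfy \eqref{eq:n}. By Proposition \ref{prp:transfer}, the $A$-module structure of $N=A/J$ extends to a $\La$-module structure for which $N$ is a quotient of $P/Pb$. In particular $N=\bigoplus_rp_rN$.

We have $bN=0$, because $J$ is two-sided. For $r>n$ we have $p_rb^{-1}\in\La$, and so $p_rN=(p_rb^{-1})bN=0$. Given any $s$, choose $r>n$ with $c(r)=c(s)$. Then $\La$ contains $\Hom_\K(E_r,E_s)$ and $\Hom_\K(E_s,E_r)$. Since $E_r\neq0$, it follows that $p_s\in\La p_r\La$, and hence $p_sN=0$. Thus $N=0$ and $J=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i) The ring $A$ is a domain because it lies in $D$, and it is simple by Corollary \ref{cor:simple}. By \eqref{eq:union}, every finitely generated subalgebra of $A$ lies in some $D_n$, and hence embeds in a matrix algebra over $\K(z_n)$. A matrix algebra over a field extension of $\K$ has Gelfand--Kirillov dimension equal to the transcendence degree of that field \cite[Chs.~4 and 5]{KL}. So $\GK A\le1$, and equality holds because $\K[t]\subseteq A$.

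A nonzero torsion module has dimension $0$ by Corollary \ref{cor:locally-finite}. Any other nonzero module contains a copy of $A$, so it has dimension $1$.

(ii) Combine Lemma \ref{lem:regions} and Corollary \ref{cor:M}.

(iii) If $A$ is left noetherian, then $M$ is noetherian, so $\Reg(\W)$ satisfies the ascending chain condition by (ii).

Conversely, assume this condition, and put $\beta=\dev\Reg(\W)$. By Lemmas \ref{lem:regions} and \ref{lem:commensurable} and Proposition \ref{prp:transfer}, the module $A/Ab$ is noetherian of Krull dimension at most $\beta$ for every $b\neq0$. So the same is true of $A/J$ for every nonzero left ideal $J$. Therefore $A$ is left noetherian, and its left Krull dimension is at most $\beta+1$ by (K1).

Since $A$ is a domain, all factors of the chain $A\supset A(t-1)\supset A(t-1)^2\supset\cdots$ are isomorphic to $M$. They have Krull dimension $\beta$ by (ii). By (K2), the left Krull dimension of $A$ exceeds $\beta$.

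(iv) The crossing numbers of $\W^\op$ are $d^\op(i,j)=d(j,i)$. So the anti-automorphism of Lemma \ref{lem:involution} maps $\La(\W)$ onto $\La(\W^\op)$. It preserves $D$, and hence maps $A(\W)$ onto $A(\W^\op)$.
\end{proof}

\section{The regions of $\W_\beta$}\label{sec:B}
In this section we compute $\Reg(\W_\beta)$ and deduce Theorem \ref{thm:B}. We write $A=A(\W_\beta)$ and $M=A/A(t-1)$.

\subsection{Crossing numbers}

\begin{Lemma}\label{lem:crossing}
The crossing numbers of $\W_\beta$ are
\begin{equation}\label{eq:crossing}
d(j,k)=\begin{cases}
j-k&\text{if }j\ge k,\\
0&\text{if }j<k\text{ and }j\prec k,\\
1&\text{if }j<k\text{ and }j\succ k.
\end{cases}
\end{equation}
In particular $d(j,k)=d(-k,-j)$, so that $\Reg(\W_\beta^\op)\simeq\Reg(\W_\beta)$.
\end{Lemma}
\begin{proof}
The arrows in Definition \ref{def:Wbeta} give paths with the stated numbers of walls. An arrow that lowers the vertex lowers it by exactly one and carries a wall, so $d(j,k)\ge j-k$. A path without walls is increasing for $\prec$, so $d(j,k)\ge1$ when $j\succ k$. This proves \eqref{eq:crossing}. The symmetry holds because $j\mapsto-j$ reverses both $<$ and $\prec$.
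\end{proof}

By \eqref{eq:crossing}, $d(0,j)=\max(0,-j)$. The relation $\trianglelefteq$ is therefore as follows.
\begin{enumerate}[{\rm (a)}]
\item $0\trianglelefteq k$ for all $k$, and $j\trianglelefteq0$ only for $j=0$.
\item For $j,k>0$, we have $j\trianglelefteq k$ if and only if $j\le k$ and $j\preceq k$.
\item For $j,k<0$, we have $j\trianglelefteq k$ if and only if $j\ge k$.
\item A positive and a negative vertex are never related.
\end{enumerate}
Let $M_+$ and $M_-$ be the submodules of $M$ that correspond to the regions $\Z_{>0}$ and $\Z_{<0}$. Then $M/(M_+\oplus M_-)$ is simple. By (c), the nonzero submodules of $M_-$ form a single descending sequence, so $M_-$ is noetherian of Krull dimension $1$.

\begin{Lemma}\label{lem:acc}
The module $M$ is noetherian and has no simple submodule.
\end{Lemma}
\begin{proof}
For the first claim it suffices to treat $M_+$. Suppose that $U_1\subsetneq U_2\subsetneq\cdots$ are regions contained in $\Z_{>0}$, and pick $x_n\in U_{n+1}\setminus U_n$. Both $<$ and $\prec$ are well-orderings of $\Z_{>0}$. So some infinite subsequence of $(x_n)$ is non-decreasing for both. In particular $x_m\trianglelefteq x_n$ for some $m<n$. But $x_m\in U_n$, so $x_n\in U_n$, a contradiction.

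For the second claim, note that $\trianglelefteq$ is a partial order. It has no maximal element: this is clear at vertices $j\le0$, and for $j>0$ there are infinitely many $k\succ j$, because $\om^\beta$ is a limit ordinal. So every nonempty region contains vertices $j\trianglelefteq k$ with $j\neq k$. It then properly contains the nonempty region $\{x\mid k\trianglelefteq x\}$.
\end{proof}

\subsection{Krull dimension}
By (b) and (d), every final segment of $(\Z_{>0},\prec)$ is a region. An interval $S$ of $(\Z_{>0},\prec)$ is the difference of two final segments, and so it determines a subquotient $M_S$ of $M_+$. The submodules of $M_S$ correspond to the subsets of $S$ that are closed upwards in $S$ for $\trianglelefteq$. A partition of $S$ into consecutive intervals $S_1,S_2,\ldots$ gives a descending chain in $M_S$ with factors $M_{S_1},M_{S_2},\ldots$.

\begin{Proposition}\label{prp:kdim}
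If the interval $S$ has order type $\om^\gamma$, then $\Kdim M_S=\gamma$.
\end{Proposition}
\begin{proof}
We use induction on $\gamma$. If $\gamma=0$, then $S$ is a single vertex and $M_S$ is simple. Let $\gamma\ge1$.

Let $N$ be a nonzero submodule of $M_S$, and let $x$ be a vertex in the corresponding subset of $S$. Put $S'=\{y\in S\mid y\prec x\}$ and $S''=S\setminus S'$. By (b), this subset contains every $y\in S''$ with $y\ge x$, and hence all but finitely many vertices of $S''$. So the image of $M_{S''}$ in $M_S/N$ has finite length. The quotient of $M_S/N$ by this image is a quotient of $M_{S'}$.

The order type of $S'$ is less than $\om^\gamma$. By the Cantor normal form, $S'$ is a finite union of consecutive intervals of types $\om^{\gamma'}$ with $\gamma'<\gamma$. By induction, $\Kdim M_{S'}<\gamma$. Thus $\Kdim(M_S/N)<\gamma$, and (K1) gives $\Kdim M_S\le\gamma$.

Now let $\gamma'<\gamma$. Since $\om^{\gamma'}\cdot\om\le\om^\gamma$, the interval $S$ begins with infinitely many consecutive intervals of type $\om^{\gamma'}$. By induction and (K2), $\Kdim M_S>\gamma'$. As this holds for every $\gamma'<\gamma$, we conclude that $\Kdim M_S=\gamma$.
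\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:acc}, $M$ is noetherian. By Proposition \ref{prp:kdim}, $\Kdim M_+=\beta$. Since $\Kdim M_-=1\le\beta$, we get $\Kdim M=\beta$. Hence, by Theorem \ref{thm:A}(ii), the lattice $\Reg(\W_\beta)$ satisfies the ascending chain condition and has deviation $\beta$. By Lemma \ref{lem:crossing}, so does $\Reg(\W_\beta^\op)$. Part (i) now follows from Theorem \ref{thm:A}(i), (iii) and (iv).

By Proposition \ref{prp:transfer} and Corollary \ref{cor:locally-finite}, every nonzero subquotient of $M$ has Gelfand--Kirillov dimension $0$. A GK-critical submodule of $M$ would therefore be simple, and Lemma \ref{lem:acc} excludes this. This proves (ii).

Over a domain, a module is torsion if and only if a given submodule and the corresponding quotient are both torsion. So Gelfand--Kirillov dimension is integer-valued and exact by Theorem \ref{thm:A}(i). Finally, the regions $\{j\le-a\}$ for $a\ge1$ give an infinite strictly descending chain of submodules of the cyclic module $M$. All of its factors have dimension $0=\GK M$. This proves (iii).
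\end{proof}

\begin{Remark}
The proof of Theorem \ref{thm:B} used only that $M$ and its subquotients have the property in Corollary \ref{cor:locally-finite}. The module $M$ is also torsion. Indeed, an element with zero annihilator would generate a copy of $A$ in $M$, whereas $\GK M=0<\GK A$.
\end{Remark}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}
From now on $\K$ is an arbitrary field.

\begin{Lemma}\label{lem:field}
There are a prime $\ell$, different from the characteristic of $\K$, and a field $F\supseteq\K$ of transcendence degree at most $1$, such that $F$ has a Galois extension with group $\Z_\ell$.
\end{Lemma}
\begin{proof}
Let $\ell$ be an odd prime different from the characteristic. Let $\K'$ be obtained from $\K$ by adjoining the $\ell$-th roots of unity, and $\K''$ by adjoining all roots of unity of $\ell$-power order. The Galois group of $\K''/\K'$ is a closed subgroup of $1+\ell\Z_\ell\simeq\Z_\ell$. So it is either isomorphic to $\Z_\ell$ or trivial. In the first case take $F=\K'$. In the second case take $F=\K'(s)$ with $s$ transcendental. By Kummer theory, $\bigcup_nF(s^{1/\ell^n})$ is then a Galois extension of $F$ with group $\Z_\ell$.
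\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) Let $F$ be as in Lemma \ref{lem:field}, and let $\rho\le1$ be its transcendence degree over $\K$. Construct $A=A(\W_\beta)$ over $F$, and regard it as a $\K$-algebra. Simplicity, the noetherian property and Krull dimension do not depend on the ground field. Each finitely generated $\K$-subalgebra of $A$ embeds in a matrix algebra over some $F(z_n)$. So $\GK A\le\rho+1\le2$ over $\K$.

Let $N$ be a nonzero subquotient of $M=A/A(t-1)$. We claim that $\GK N=\rho$ over $\K$. Since $N$ is a nonzero vector space over $F\subseteq A$, its dimension is at least $\rho$. For the opposite inequality, let $S\subseteq A$ and $T\subseteq N$ be finite sets. By Corollary \ref{cor:locally-finite}, $T$ lies in an $S$-stable subspace of finite dimension $m$ over $F$. Fix an $F$-basis of this subspace. Let $C\subseteq F$ be the $\K$-span of $1$, the matrix entries of the elements of $S$, and the coordinates of the elements of $T$. Applying at most $n$ elements of $S$ to an element of $T$ gives a vector with coordinates in $C^{n+1}$. These vectors span a $\K$-space of dimension at most $m\dim_\K C^{n+1}=O(n^\rho)$, and the claim follows.

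Hence the infinite descending chain in the proof of Theorem \ref{thm:B} has all its factors of dimension $\rho=\GK M$.

(b) Let $A$ be a domain over the algebraically closed field $\K$ with $\GK A<2$, and let $B$ be a finitely generated subalgebra. By Bergman's gap theorem \cite[Thm.~2.5]{KL}, $\GK B$ is $0$ or $1$. If it is $0$, then $B$ is finite-dimensional, so $B=\K$. If it is $1$, we use the theorem of Small and Warfield \cite{SW}: a finitely generated prime algebra of Gelfand--Kirillov dimension one is a finite module over its centre. The skew field of fractions of $B$ is then finite-dimensional over a central subfield of transcendence degree one over $\K$, and it is commutative by Tsen's theorem.

So $A$ is a commutative domain of transcendence degree at most $1$. If it is noetherian, its Krull dimension is at most $1$.
\end{proof}

\section{Conclusion and further directions}\label{sec:conclusion}
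Every table of crossing numbers is realized by a simple domain $A(\W)$ of Gelfand--Kirillov dimension one. The submodules of $A(\W)/A(\W)(t-1)$ are the regions of $\W$, and they determine both the noetherian property and the Krull dimension.

In the algebras of \cite{Har}, a fixed set of generators moves across the whole lattice, so an infinite component contributes to the growth of its module. In $A(\W)$, any finite set of elements mixes only finitely many blocks (Lemma \ref{lem:blocks}), while every finite piece of the configuration is still seen by some element (Lemma \ref{lem:approx}). Gelfand--Kirillov dimension tests finitely many elements at a time, whereas Krull dimension depends on all of them. This is why the two invariants can be so far apart.

For the same reason the algebras $A(\W_\beta)$ are not finitely generated. No finitely generated algebra could replace them in Theorem \ref{thm:B}(i), since by \cite{SW} a finitely generated domain of Gelfand--Kirillov dimension one is a finite module over its centre, and so has Krull dimension one. Our method does not decide the following.

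\begin{Problem}
Do (Q1) and (Q2) have positive answers for finitely generated noetherian algebras of finite Gelfand--Kirillov dimension?
\end{Problem}

Theorems \ref{thm:B} and \ref{thm:C}(b) show that the smallest possible dimension of an example depends on the arithmetic of the ground field.

\begin{Problem}
Over which fields is there a noetherian domain of Gelfand--Kirillov dimension one and Krull dimension greater than one?
\end{Problem}

\end{document}
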